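\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\Keywords}[1]{\par\noindent{\bfseries Keywords}: #1}
\newcommand{\MSC}[1]{\par\noindent{\bfseries MSC}: #1}
\newcommand{\K}{\mathbb{K}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{pro}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defin}[prop]{Definition}
\numberwithin{equation}{section}

\title{A short solution to the infinite\\ Oberwolfach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an infinite group without involutions and let $F$ be a locally finite graph of order $|G|$ with at least one edge. Costa proved that the complete graph on $G$ has a $G$-regular decomposition into spanning copies of $F$, which solves the infinite Oberwolfach problem. We give a short, self-contained proof of this theorem. It rests on the fact that finitely many translates of sets of the form $\{y: y+y=c\}$ always miss $|G|$ elements of $G$. As a consequence a plain greedy construction works for all these groups at once, with no condition to be maintained on the vertices that are still to be placed.
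\end{abstract}
\Keywords{Oberwolfach Problem, Regular Factorizations, Square-Root Sets.}
\MSC{05C70, 05C63}

\section{Introduction}
All graphs in this note are simple. We write $V(F)$ and $E(F)$ for the vertex set and the edge set of a graph $F$, and $\K_V$ for the complete graph on a set $V$. A graph is \emph{locally finite} if each vertex has finitely many neighbors, and \emph{nontrivial} if it has an edge.

\begin{defin}
A \emph{decomposition} of $\K_V$ is a set of subgraphs whose edge sets partition $E(\K_V)$. It is \emph{$G$-regular} if the group $G$ acts sharply transitively on $V$ and this action permutes the members of the decomposition.
\end{defin}

\begin{pro}[Generalized $OP(F)$]
For a given graph $F$, decompose the complete graph of order $|V(F)|$ into spanning subgraphs isomorphic to $F$.
\end{pro}

For $2$-regular $F$ this is the Oberwolfach problem $OP(F)$, which Ringel posed for finite graphs in 1967. Among the many finite results are the solution for two cycles (Traetta, 2013 \cite{T}) and for all large odd orders (Glock, Joos, Kim, K\"uhn and Osthus, 2021 \cite{GJKKO}).

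In the infinite setting, regular $1$-factorizations were constructed over finitely generated abelian groups by Bonvicini and Mazzuoccolo \cite{BM}. Costa \cite{C} then proved that the Generalized $OP(F)$ has a $G$-regular solution whenever $F$ is infinite, nontrivial and locally finite, and $G$ is a group of order $|V(F)|$ that is \emph{involution free}, that is, has no element of order $2$. Costa and Traetta later obtained regular $1$-factorizations over every infinite group \cite{CT2}, and factorizations into more general graphs with no prescribed group \cite{CT1}. Neither result implies the theorem of \cite{C}, and we know of no other proof of it.

The proof in \cite{C} places the vertices of $F$ in $G$ step by step, never repeating a difference between adjacent vertices. Its difficulty is that a new point $x$, joined to two earlier points $a$ and $b$, repeats a difference when
\begin{equation}\label{clash}
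x-a=b-x.
\end{equation}
If $G$ is abelian this excludes at most one $x$, but in general it may exclude infinitely many. For this reason \cite{C} treats abelian groups first, and then repeats the construction under an additional property $\star$, which requires that $|G|$ suitable positions remain for every vertex of $F$. A two-part lemma and more careful choices in each of the three extension steps are needed to preserve $\star$.

We show that none of this is necessary. By a short covering argument (Lemma \ref{cover}), finitely many equations \eqref{clash} always leave $|G|$ choices for $x$. This one lemma replaces Lemmas 3.5 and 3.9 of \cite{C}, and removes both the property $\star$ and the separate abelian case.

The remaining ingredients are not new: the three back-and-forth steps and the reduction for graphs with few edges come from \cite{C}. The proof of Lemma \ref{cover} is modeled on B.\,H.~Neumann's argument for groups covered by finitely many cosets \cite{N}. Covers by translates of square-root sets appear in the work of Cameron and Johnson on countable B-groups \cite{CJ}; for recent work on these sets see \cite{K,S}. We have not met Lemma \ref{cover} in the literature, and our proofs use no result from these papers.

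Section 2 reduces the problem to the existence of a spanning difference graph. Section 3 constructs this graph and deduces the theorem. The characterization of subsystems in \cite[Section 4]{C} is a separate result, which we do not discuss. We work in ZFC.

\section{Difference Graphs}
Groups are written additively, although they need not be abelian. For $A,B\subseteq G$ we put $A\pm B=\{a\pm b: a\in A,\ b\in B\}$. If $\Gamma$ is a subgraph of $\K_G$, then $\Gamma+g$ is its image under $x\mapsto x+g$.

\begin{defin}
The \emph{list of differences} of a subgraph $\Gamma$ of $\K_G$ is the multiset of the elements $a-b$, one for each ordered pair $(a,b)$ of adjacent vertices. We call $\Gamma$ a \emph{difference graph} if each nonzero element of $G$ occurs in this list exactly once.
\end{defin}

The following is the standard difference method.

\begin{prop}\label{difference}
Let $B_i$, $i\in I$, be spanning subgraphs of $\K_G$ isomorphic to $F$, whose lists of differences together contain each nonzero element of $G$ exactly once. Then $\{B_i+g: i\in I,\ g\in G\}$ is a $G$-regular solution to the Generalized $OP(F)$.
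\end{prop}
\begin{proof}
These graphs are spanning copies of $F$, and right translations permute them. An edge $\{p,q\}$ lies in $B_i+g$ if and only if $p=a+g$ and $q=b+g$ for some $a,b$ adjacent in $B_i$. The two equations are equivalent to $a-b=p-q$ and $g=-b+q$. By hypothesis exactly one triple $(i,a,b)$ satisfies the first of these, and the second then determines $g$.
\end{proof}

Our task is therefore to prove the next statement, which is \cite[Proposition 2.6]{C}.

\begin{prop}\label{main}
If $G$ is infinite and involution free, and $F$ is locally finite with $|V(F)|=|E(F)|=|G|$, then $\K_G$ has a spanning difference graph isomorphic to $F$.
\end{prop}

\section{Proof of Proposition \ref{main}}
Throughout this section $G$ is an involution free group of infinite cardinality $\kappa$. A set is \emph{small} if it has fewer than $\kappa$ elements. Whether $\kappa$ is regular or singular, a finite union of small sets is small, and so is a union of fewer than $\kappa$ finite sets.

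\subsection{A covering lemma}
For $C\subseteq G$ put $R(C)=\{y\in G: 2y\in C\}$, and write $R(c)$ for $R(\{c\})$.

\begin{lem}\label{cover}
If $X\subseteq G$ is small and $C,T\subseteq G$ are finite, then $(X\cup R(C))+T\neq G$.
\end{lem}
\begin{proof}
Take a counterexample $(X,C,T)$ with $|C|$ minimal. Since $X+T$ is small, there is some $c\in C$. With $Y=X\cup R(C\setminus\{c\})$ we have
\[
G=(Y+T)\cup(R(c)+T).
\]
Suppose that $c$ has finite order. Then each $y\in R(c)$ has finite order, which is odd because $G$ is involution free, so $y\in\langle 2y\rangle=\langle c\rangle$. Thus $R(c)$ is finite and can be moved into $X$, against minimality. Hence $c$ has infinite order.

Fix $y\in R(c)$. For each $t\in T$, at most one integer $k$ satisfies $y+kc\in R(c)+t$. Indeed, for such a $k$ the element $c$ is the double of both $y$ and $y+kc-t$. So it commutes with both, and therefore with $t$. This gives
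\[
c=2(y+kc-t)=2kc+2(y-t),
\]
which determines $k$.

It follows that one of the $|T|+1$ elements $y,\,y+c,\dots,y+|T|c$ lies outside $R(c)+T$, and hence in $Y+T$. As $y$ was arbitrary, $R(c)\subseteq Y+T+K$, where $K=\{-kc: 0\le k\le |T|\}$. Then $G=Y+T'$ for the finite set $T'=T\cup(T+K+T)$, and $(X,C\setminus\{c\},T')$ is a smaller counterexample.
\end{proof}

\subsection{The greedy construction}
Let $F$ be as in Proposition \ref{main}. A \emph{labeling} is an injection $\sigma:D\to G$, with $D\subseteq V(F)$, such that the differences $\sigma(u)-\sigma(w)$ are distinct as $(u,w)$ runs over the ordered pairs of adjacent vertices of $D$. The set of these differences is denoted by $\Delta(\sigma)$. Note that $\Delta(\sigma)=-\Delta(\sigma)$, and that $\Delta(\sigma)$ is small if $D$ is.

\begin{lem}\label{extension}
Let $\sigma$ be a labeling with small domain $D$. Any one of the following requirements can be met by extending $\sigma$ to a labeling with at most two more vertices:
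\begin{itemize}
\item[1)] a given $v\in V(F)$ is in the domain;
\item[2)] a given $g\in G$ is in the image;
\item[3)] a given $d\in G\setminus\{0\}$ is among the differences.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that $\sigma$ does not yet meet the requirement.

1) Let $S$ be the finite set of labels of the neighbors of $v$ in $D$. Apply Lemma \ref{cover} with
\[
X=\sigma(D)\cup\Delta(\sigma),\qquad C=S-S,\qquad T=S\cup\{0\}.
\]
We obtain $x\notin\sigma(D)$ such that $x-a\notin\Delta(\sigma)$ and $2(x-a)\neq b-a$ for all $a,b\in S$. The last condition is equivalent to $x-a\neq b-x$. Hence the $2|S|$ elements $x-a$ and $a-x$, for $a\in S$, are distinct and lie outside $\Delta(\sigma)$. Give $v$ the label $x$.

For the other two cases, let $W$ consist of $D$ and the neighbors of its vertices. By local finiteness $W$ is small, and so is the set of edges meeting $W$. Since $|E(F)|=\kappa$, some edge $\{u,w\}$ is disjoint from $W$.

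2) Give $u$ the label $g$. This creates no difference.

3) Choose $a$ outside the small set $\sigma(D)\cup(-d+\sigma(D))$, and give $u$ and $w$ the labels $d+a$ and $a$. The only new differences are $d$ and $-d$. They lie outside $\Delta(\sigma)$, and they are distinct because $G$ is involution free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
There are $\kappa$ requirements of types 1), 2) and 3). Index them by the ordinals $\alpha<\kappa$. We define an increasing chain of labelings $\sigma_\alpha$ by transfinite recursion, adding at most two vertices at each stage.

A union of a chain of labelings is a labeling, since a repeated label or difference involves at most four vertices. At stage $\alpha$, therefore, $\bigcup_{\beta<\alpha}\sigma_\beta$ is a labeling of at most $2|\alpha|<\kappa$ vertices. Lemma \ref{extension} extends it to a labeling $\sigma_\alpha$ that meets requirement $\alpha$.

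The labeling $\sigma=\bigcup_{\alpha<\kappa}\sigma_\alpha$ meets all the requirements. So it is a bijection $V(F)\to G$ with $\Delta(\sigma)=G\setminus\{0\}$, and it maps $F$ onto a spanning difference graph.
\end{proof}

\subsection{The infinite Oberwolfach problem}
We now deduce Theorems 3.12 and 3.14 of \cite{C}.

\begin{thm}[Costa]\label{conc}
For every infinite involution free group $G$ and every nontrivial locally finite graph $F$ with $|V(F)|=|G|$, the Generalized $OP(F)$ has a $G$-regular solution. In particular, $OP(F)$ has a $G$-regular solution for every $2$-regular graph $F$ of order $|G|$.
\end{thm}
\begin{proof}
If $|E(F)|=\kappa$, apply Proposition \ref{main} and then Proposition \ref{difference} with a single graph.

Otherwise $0<|E(F)|<\kappa$, so the non-isolated vertices of $F$ form a small set. The disjoint union of $\kappa$ copies $F_i$ of $F$ is locally finite, with $\kappa$ vertices and $\kappa$ edges. By Proposition \ref{main} we may identify it with a difference graph in $\K_G$. Let $B_i$ be the graph with vertex set $G$ and edge set $E(F_i)$. The graphs $B_i$ and $F$ have isomorphic non-isolated parts, and each has $\kappa$ isolated vertices. Hence $B_i\cong F$, and Proposition \ref{difference} applies to the family of all the $B_i$.
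\end{proof}

\begin{rem}
For a finite set $S\subseteq G$, let $V_S$ be the set of all $x$ such that \eqref{clash} fails for all $a,b\in S$. The property $\star$ of \cite{C} asks that $|V_S|=\kappa$ whenever $S$ is the set of labels already given to the neighbors of a vertex. This is in fact true of every finite $S$. If $V_S$ were small, then $X=V_S$, $C=S-S$ and $T=S\cup\{0\}$ would contradict Lemma \ref{cover}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BM} S. Bonvicini and G. Mazzuoccolo, Abelian $1$-factorizations in infinite graphs, \emph{European J. Combin.} 31 (2010), 1847--1852.

\bibitem{CJ} P. J. Cameron and K. W. Johnson, An investigation of countable B-groups, \emph{Math. Proc. Cambridge Philos. Soc.} 102 (1987), 223--231.

\bibitem{C} S. Costa, A complete solution to the infinite Oberwolfach problem, \emph{J. Combin. Des.} 28 (2020); arXiv:1810.02982. Statement numbers refer to the arXiv version.

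\bibitem{CT1} S. Costa and T. Traetta, Factorizing the Rado graph and infinite complete graphs, arXiv:2103.11992.

\bibitem{CT2} S. Costa and T. Traetta, Vertex-regular $1$-factorizations in infinite graphs, arXiv:2106.09468.

\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn and D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.

\bibitem{K} M. Kabenyuk, Dense exact factorizations of countable topological groups, arXiv:2611.08171.

\bibitem{N} B. H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954), 236--248.

\bibitem{S} A. J. Sutherland, Countably infinite B-groups: a dicyclic classification and structural restrictions, arXiv:2610.25022.

\bibitem{T} T. Traetta, A complete solution to the two-table Oberwolfach problems, \emph{J. Combin. Theory Ser. A} 120 (2013), 984--997.
\end{thebibliography}

\end{document}
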